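\documentclass[aps,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Constructing a solvable model for the cellular anatomy of the brain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reconstructions of human, mouse and fruit fly brain tissue display power laws with mutually compatible exponents, which have been interpreted as a structural universality class. A generative model in this class has been missing. Here we construct one, made of connected, nonoverlapping fractal cells, and prove its scaling laws up to constant factors at every packing density. Two parameters fix the five exponents reported for the brain, and a single choice matches all five fly values within their quoted uncertainties. For three-dimensional arbors of dimension below two, the model obeys an additional scaling relation, $\zeta=1+\eta$, between the gap-size exponent and the anomalous dimension. This relation agrees with the fly data and fails for planar arbors. We also prove that the spanning probability tends to one while the Binder cumulant tends to zero, which reconciles two tests that had placed the brain on opposite sides of a transition. All of these laws hold on an open set of parameters, so they do not require tuning to a critical point.
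\end{abstract}

\maketitle

\section{Introduction}
Electron microscopy now resolves the individual cells in large volumes of human~\cite{human}, mouse~\cite{mouse} and fruit fly~\cite{fly} brain. Ansell and Kov\'acs~\cite{AK} analyzed these volumes with the tools of percolation theory. They found power laws for cell masses, pair correlations and gap sizes, with similar exponents in the three organisms. The exponents satisfy the usual scaling relations, but violate hyperscaling with an exponent $\theta\approx1$. The authors proposed that brain anatomy is close to a structural phase transition, and called for generative models in the corresponding universality class.

Existing models capture part of this picture. In the physical networks of Pete \textit{et al.}~\cite{Pete}, each node grows until it touches an earlier one. Loop-erased random walks then give a suitable fractal dimension, $d_f\approx1.62$. However, the predicted size exponent is the hyperscaling value $1+3/d_f\approx2.85$, compared to about $2.2$ in the brain. The recent tissue generator ConCeG~\cite{ConCeG} is far more realistic biologically, and its comparison with Ref.~\cite{AK} is a numerical estimate $d_f\approx1.5$. To our knowledge, no model of nonoverlapping cells has been shown to reproduce the full set of exponents.

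Two observations in Ref.~\cite{AK} are also unexplained. The gap-size exponent in the fly, $\zeta=1.79(5)$, lies below the value $2$ expected from other critical systems. Moreover, the spanning fraction suggests an ordered phase, while the Binder cumulant suggests a disordered one.

Here, we construct a model with the full set of exponents, and show that it accounts for both observations. We also determine which of the scaling relations hold in any statistically homogeneous tissue. All results are proved in Methods, and all empirical values are taken from Ref.~\cite{AK}.

The construction combines familiar ingredients. These are Poisson processes of random shapes~\cite{Chiu}, including scale-invariant ones~\cite{BC}, Voronoi cells of extended objects~\cite{Schaller}, and hierarchical clusters of the kind used for galaxies~\cite{SP}. Obtaining power-law correlations from a broad distribution of cluster sizes is also an old idea in cosmology~\cite{MS}. The interpretation of $\theta$ as a proliferation of spanning clusters is due to Coniglio and Aizenman~\cite{Coniglio,Aizenman}, and our gap estimate adapts the energy method for projections of fractals~\cite{Marstrand,Kaufman}.

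\section{Generating brain samples}
We measure lengths in voxels. We write $f\lesssim g$ if $f/g$ is bounded by a constant that depends only on the model, and $f\asymp g$ if also $g\lesssim f$. Small positive constants are denoted by $c$. For a set $E$, let $E^\epsilon$ be its closed $\epsilon$-neighborhood and $N(E,\epsilon)$ the smallest number of balls of radius $\epsilon$ that cover it. The ball with center $u$ and radius $t$ is $B(u,t)$.

The shape of an arbor is a random compact connected set $F\subset B(0,1)$. Its distribution is arbitrary, apart from a uniform box-counting condition with dimension $1<D<3$.

\smallskip\noindent\textbf{(A)} For a fixed constant $K$, every realization satisfies
\begin{equation}
\begin{aligned}
N(F\cap B(u,t),\epsilon)&\le K(t/\epsilon)^D &&(u\in\mathbb R^3,\ \epsilon\le t),\\
N(F,\epsilon)&\ge \epsilon^{-D}/K &&(\epsilon\le1).
\end{aligned}
\label{eq:A}
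\end{equation}
In Methods we give an explicit example for every $D$, a randomly branching arbor that we call the \textit{octree}.

An arbor is a set $X=z+R\,OF$, with position $z$, size $R\ge1$ and rotation $O$. We place arbors according to a Poisson process with intensity
\begin{equation}
d\mathcal I=\rho\,R^{\theta-4}\,dR\;d^3z\;dO\;P(dF),
\label{eq:intensity}
\end{equation}
where $\rho>0$, $\theta<3-D$, the rotation is uniform, and $P$ is the distribution of shapes. This size law arises, for example, if $\ln R$ grows at unit speed and growth stops at rate $3-\theta$~\cite{Reed}.

Real cells have a smallest scale and exclude one another. We therefore replace each $X$ by a \textit{skeleton} $\Sigma$, a connected finite union of line segments within Hausdorff distance $1$ of $X$. Any measurable rule that commutes with translations and rotations may be used. The \textit{tube} of the arbor is $T=\Sigma^2$, so that
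\begin{equation}
X^1\subset T\subset X^3 .
\label{eq:tube}
\end{equation}
The \textit{cell} consists of those points of $T$ that are strictly closer to $\Sigma$ than to every other skeleton.

The cells are disjoint, and almost surely each of them is connected. The resulting tissue is statistically homogeneous and isotropic. The mean number $\Lambda$ of tubes over a point is finite and proportional to $\rho$, so the covered fraction $1-e^{-\Lambda}$ can be arbitrarily close to one.

Finally, we label each voxel of $\mathbb Z^3$ by the cell that contains its center. A voxel in no cell receives a label of its own. As in the data, a \textit{segment} is the set of voxels in a sample that share a label.

\section{Deriving critical exponents}
Let $m_i$ be the segment masses in a cube $Q_L$ of $L^3$ voxels, and let $Z_L(m)$ count the segments with $m_i\ge m$. The mean largest mass and the mean segment size are
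\begin{equation}
\mu(L)=\av{\max_i m_i},\qquad S(L)=L^{-3}\Big\langle\sum_i m_i^2\Big\rangle .
\end{equation}
Let $C(x)$ be the probability that voxels $0$ and $x$ share a label. This is the pair correlation of Ref.~\cite{AK}, summed over segments, without a background term that vanishes as $L\to\infty$. The exponents are defined by $\mu\sim L^{d_f}$, $S\sim L^{\gamma/\nu}$, $\av{Z_L(m)}\sim m^{1-\tau}$ and $C\sim|x|^{-1-\eta}$.

\begin{theorem}\label{th:exp}
Assume (A), $0\le\theta<3-D$ and $2D+\theta>3$. For every $\rho>0$ and all large $L$ and $|x|$,
\begin{align}
\mu(L)&\asymp L^{D},\label{eq:mu}\\
\av{Z_L(m)}&\asymp L^3m^{-(3-\theta)/D}\quad(2\le m\le cL^D),\label{eq:Z}\\
S(L)&\asymp L^{2D+\theta-3},\label{eq:S}\\
C(x)&\asymp |x|^{2D+\theta-6}.\label{eq:C}
\end{align}
\end{theorem}

The exponents are therefore
\begin{equation}
\begin{aligned}
d_f&=D, & \tau&=1+(3-\theta)/D,\\
\eta&=5-2D-\theta, & \gamma/\nu&=2D+\theta-3 .
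\end{aligned}
\label{eq:exponents}
\end{equation}
They satisfy the relations $\gamma/\nu=2-\eta$ and $\tau=3-(\gamma/\nu)/d_f$ used for the brain. They also give $\theta=3-2d_f+\gamma/\nu$, so our parameter $\theta$ is the hyperscaling violation exponent of Ref.~\cite{AK}.

Theorem~\ref{th:exp} is a statement of universality. The density, the branching rule and the construction of the skeleton affect only the amplitudes. Volume exclusion does not change the exponents, however dense the tissue is.

\section{Analyzing gaps}
The gap-size statistics probe higher-order correlations. Let $n(s)$ be the probability that two voxels at distance $s$ along a lattice axis share a label that appears nowhere between them. We use the cumulative form
\begin{equation}
G(s)=\sum_{s'\ge s}n(s')\sim s^{1-\zeta}.
\end{equation}

Condition (A) does not determine $\zeta$. We add a condition stating that two parts of an arbor can move relative to each other in all three directions, and that there is open space between them.

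\smallskip\noindent\textbf{(B)} For a fixed $\kappa\in(0,1)$, the shape $F$ contains sets $F_1$ and $F_2+\xi$, where $F_1,F_2\subset B(0,1)$ satisfy Eq.~\eqref{eq:A}. Given $F_1$ and $F_2$, the random vector $\xi$ has density at least $\kappa$ on $B(0,\kappa)$. Every line segment from $F_1^\kappa$ to $(F_2+\xi)^\kappa$ contains a point at distance at least $\kappa$ from $F$.

\smallskip\noindent The octree satisfies (B) for every $D$.

\begin{theorem}\label{th:gap}
Take the assumptions of Theorem~\ref{th:exp}, and let $s$ be large.

(i) If (B) holds, then
\begin{equation}
G(s)\asymp\begin{cases}s^{2D+\theta-5},&D<2,\\ s^{\theta-1},&D>2,\end{cases}
\end{equation}
while $s^{\theta-1}/\ln^2s\lesssim G(s)\lesssim s^{\theta-1}$ for $D=2$.

(ii) If instead every arbor and its skeleton lie in a plane, then $G(s)\lesssim s^{\theta-3}$.
\end{theorem}

Part (i) gives $\zeta=\max(1+\eta,\,2-\theta)$. For $D>2$ and $\theta=0$, this is the familiar value $\zeta=2$ of bulk critical clusters~\cite{KI,AFK}. The brain lies in the other regime, $d_f<2$, where a line typically misses an arbor even when it passes through the region that the arbor spans. There we obtain
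\begin{equation}
\zeta=1+\eta .
\label{eq:new}
\end{equation}

Part (ii) shows that Eq.~\eqref{eq:new} carries independent information. For every $1<D<2$, there are planar arbors with the same $d_f$, $\tau$, $\eta$ and $\gamma/\nu$ as the octree. Their gap exponent is at least $4-\theta$, which exceeds $1+\eta$ by $2D-2$. At $\theta=1$ they have $\zeta\ge3$, well above the brain values.

Equation~\eqref{eq:new} also leads to a prediction for cluster tomography~\cite{KI,AFK}, which counts the cells met by a line of $\ell$ voxels. Counting each cell at its last voxel on the line gives the mean number $a\ell+\sum_{s=1}^{\ell}G(s)$. Here $a$ is the probability that a label never recurs further along the axis. For $\zeta<2$, the second term grows as $\ell^{2-\zeta}$, in place of the logarithm found in percolation.

\section{Testing for proximity to criticality}
Two tests were used in Ref.~\cite{AK} to locate the brain relative to a critical point. The first is the probability $f_{\rm span}$ that some cell has a connected part within $Q_L$ that touches all six faces. The second is the Binder cumulant, which reduces to
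\begin{equation}
U=\frac{\av{\sum_i m_i^4}}{\av{\sum_i m_i^2}^2}
\end{equation}
when each sum is averaged over samples.

\begin{theorem}\label{th:span}
Under the assumptions of Theorem~\ref{th:exp}, $U\asymp L^{-\theta}$. For the octree, the mean number of spanning cells is $\asymp L^\theta$, and
\begin{equation}
f_{\rm span}\ge1-\exp(-cL^\theta)
\end{equation}
for large $L$. If instead $\theta<0$, then $f_{\rm span}\lesssim L^\theta$ for every shape satisfying (A).
\end{theorem}

For $\theta>0$, we thus have $f_{\rm span}\to1$ and $U\to0$ together. These are the directions of the two trends observed in the brain. They have a common cause: a sample contains about $L^\theta$ cells of comparable, maximal mass. Some of these span the sample, but none of them dominates it. The opposite trends are therefore compatible with exact power laws, and need not indicate any departure from scale invariance.

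\section{Scaling relations and universality}
We next ask how much of this behavior is independent of the model.

\begin{proposition}\label{pr:general}
Consider any translation-invariant random labeling of $\mathbb Z^3$ in which $\mu$, $S$, $C$ and $G$ follow power laws up to constant factors. Define $\theta=3-2d_f+\gamma/\nu$.

(i) If $\eta<2$, then $\gamma/\nu=2-\eta$.

(ii) We have $0\le\theta\le3-d_f$ and $\zeta\ge1+\eta$.

(iii) Let $q$ be the number of voxels on an axis through the origin that carry the label of the origin. If $\eta>0$ and $\av{q^p}<\infty$ for some $p>1+\eta$, then
\begin{equation}
\zeta\le1+\eta\,\frac{p+1}{p-1-\eta}.
\end{equation}
In particular, Eq.~\eqref{eq:new} holds if all moments of $q$ are finite.
\end{proposition}

Part (i) is the standard susceptibility sum rule. It shows that Fisher's identity checks the consistency of the measurements, but cannot distinguish a critical tissue from any other with power-law correlations. Part (ii) gives the allowed range of exponents. Theorem~\ref{th:exp} realizes every interior point of the range for $\theta$ with $d_f>1$ and $\gamma/\nu>0$, so no further equation links $d_f$ and $\theta$ in general. Part (iii) gives a second sufficient condition for Eq.~\eqref{eq:new}, which assumes nothing about how the cells are generated.

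To compare with the brain, we set $D=8/5$ and $\theta=1$, the rounded estimates of Ref.~\cite{AK}. The results are listed in Tab.~\ref{tab:exp}. All five fly values agree with the model within their quoted uncertainties. The mouse and human values agree within $2.3$ times their uncertainties.

The gap exponent plays no role in this choice of parameters, so Eq.~\eqref{eq:new} is a separate test. Combining errors in quadrature, $\zeta-(1+\eta)$ equals $-0.01(21)$ in the fly, $0.30(14)$ in the mouse and $-0.5(8)$ in the human. Before extrapolation, the largest fly samples give $1+\eta=1.6(1)$ and $\zeta=1.57(2)$ (Tab.~S1 of Ref.~\cite{AK}). The fly therefore supports the relation, the mouse shows a tension of about two standard errors, and the human data are inconclusive. Since extrapolation shifts the fly value of $\zeta$ by $0.22$, the present data do not exclude $\zeta=2$.

\begin{table}[t]
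\caption{Exponents of the octree model with $D=8/5$ and $\theta=1$, and the brain estimates of Ref.~\cite{AK}. The brain $d_f$ is obtained from $\mu(L)$. The brain $\tau$ was inferred there from $d_f$ and $\gamma/\nu$, while the other four exponents were measured directly.}
\label{tab:exp}
\begin{ruledtabular}
\begin{tabular}{lccccc}
System&$d_f$&$\eta$&$\gamma/\nu$&$\tau$&$\zeta$\\ \hline
Model&1.6&0.8&1.2&2.25&1.8\\
Fly&1.61(5)&0.8(2)&1.3(1)&2.2(1)&1.79(5)\\
Mouse&1.69(4)&0.6(1)&1.3(1)&2.25(5)&1.9(1)\\
Human&1.50(5)&1.6(6)&1.2(2)&2.2(1)&2.1(5)
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
We have shown that the proposed brain universality class contains explicit models of connected cells with volume exclusion. In these models, five exponents and the trends of both criticality tests follow from two numbers, the dimension of an arbor and the exponent of the size distribution.

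This result changes what can be inferred from the measurements. The scaling laws hold at every density and throughout an open region of $(D,\theta)$, where the exponents vary continuously. They cannot by themselves establish proximity to a phase transition, although they do not rule it out. A similar caution applies to neuronal avalanches~\cite{DT}. The substantive empirical finding is that three organisms have similar values of $D$ and $\theta$. Our model takes these values as input and does not explain why they are selected.

The model is also idealized. Its cells have bounded thickness, their orientations are isotropic, and their skeletons are placed independently. Its box-counting dimension equals $d_f$, so it does not account for the lower box-counting estimates in Ref.~\cite{AK}. Real cell sizes are bounded as well. This last point is harmless for the proofs: if Eq.~\eqref{eq:intensity} is cut off at $R_{\max}$, all bounds persist on scales below $cR_{\max}$, because each lower bound uses only arbors of size comparable to the scale being probed.

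Several consequences can be tested on existing reconstructions. With the parameters of Tab.~\ref{tab:exp}, the number of spanning cells grows as $L$, the Binder cumulant decays as $1/L$, and the nonlinear term in cluster tomography grows as $\ell^{1/5}$. Each of these measures an exponent through an observable that was not used to choose the parameters.

\section*{Methods}
\textbf{Counting arbors --} We write $|E|$ for volume. Covering by $\epsilon$-balls, and packing by $\epsilon/2$-balls, turns (A) into
\begin{equation}
|F^\epsilon|\asymp\epsilon^{3-D},\qquad |F^\epsilon\cap B(u,t)|\lesssim\epsilon^{3-D}t^D,
\label{eq:vol}
\end{equation}
for $\epsilon\le1$ and $t\ge\epsilon$. It also shows that $X\cap B(u,4L)$ is covered by $\lesssim\min(R,L)^D$ unit balls. By Eq.~\eqref{eq:tube}, the mass of the cell in $Q_L$ thus obeys
\begin{equation}
m\lesssim\min(R,L)^D .
\label{eq:mass}
\end{equation}
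Conversely, the unit balls around the voxel centers in $X^1$ cover $X$. Every tube therefore contains at least $R^D/K$ voxel centers.

If a tube meets $Q_L$, then $X$ comes within $4L$ of the center of $Q_L$. By (A), the positions $z$ for which this happens have volume $\lesssim L^3\max\{1,(R/L)^D\}$. For $1\le R_0\le L$, the mean number of arbors with $R\ge R_0$ whose tubes meet $Q_L$ is then
\begin{align}
H(L,R_0)&\lesssim L^3\!\int_{R_0}^L\! R^{\theta-4}dR+L^{3-D}\!\int_L^\infty\! R^{\theta+D-4}dR\nonumber\\
&\lesssim L^3R_0^{\theta-3},
\label{eq:H}
\end{align}
where we used $\theta<3-D$. In particular, $\Lambda$ is finite and only finitely many tubes meet a bounded region.\\

\textbf{Connectedness and volume exclusion --} A skeleton always exists. Take a maximal $1/4$-separated subset of $X$ and join the pairs at distance at most $1/2$. The resulting graph is connected because $X$ is.

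The translations that make two given skeletons intersect form a finite union of parallelograms, which has zero volume. Almost surely all skeletons are therefore disjoint, and each lies in its own cell. Let $x$ belong to the cell of $\Sigma$, and move $x$ straight toward a nearest point of $\Sigma$. Its distance to $\Sigma$ decreases at unit rate, and its distance to any other skeleton decreases no faster. The path stays in the cell, so the cell is connected.

We use the Mecke formula~\cite{LP}: for a Poisson process $\mathcal P$ with intensity $\mathcal I$ and any measurable $f\ge0$,
\begin{equation}
\Big\langle\sum_{A\in\mathcal P}f(A,\mathcal P\setminus\{A\})\Big\rangle=\int\av{f(A,\mathcal P)}\,d\mathcal I(A).
\end{equation}
In such sums, the other arbors thus form an independent copy of the process. The number of their tubes that cover at least one of $k$ given points is Poisson, with mean at most $k\Lambda$. Consequently, any $k$ given points of a tube all belong to its cell with probability
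\begin{equation}
p_k\ge e^{-k\Lambda}.
\label{eq:retain}
\end{equation}

\textbf{Segment masses --} By Eq.~\eqref{eq:mass}, no segment has mass above a constant times $L^D$, and a segment of mass at least $m\ge2$ requires $R\gtrsim m^{1/D}$. Together with Eq.~\eqref{eq:H}, this gives the upper bound in Eq.~\eqref{eq:mu}, and the upper bound in Eq.~\eqref{eq:Z} for all $m\ge2$.

For the lower bounds, let $1\le R_0\le L/20$. Consider the arbors with $R_0\le R\le2R_0$ and with $z$ in the central cube of side $L/2$. Their tubes lie in $Q_L$, and their number $Y$ is Poisson with mean $y\asymp L^3R_0^{\theta-3}$.

Such a tube contains $M\ge R_0^D/K$ voxels. Its cell keeps at most $M$ of them, and by Eq.~\eqref{eq:retain} it keeps at least $e^{-\Lambda}M$ on average. With $b=e^{-\Lambda}/2$, it therefore keeps at least $bM$ voxels with probability at least $b$. The number $Y'\le Y$ of arbors for which this occurs has $\av{Y'}\ge by$. Choosing $R_0=(Km/b)^{1/D}$ proves the lower bound in Eq.~\eqref{eq:Z}.

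Choosing $R_0=L/20$ instead gives $y\asymp L^\theta\gtrsim1$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Pr(Y'>0)\ge\frac{\av{Y'}^2}{\av{Y^2}}\ge\frac{b^2y}{1+y}\gtrsim1 ,
\end{equation}
which proves the lower bound in Eq.~\eqref{eq:mu}.

Finally, $\sum_im_i^k=\sum_{m\ge1}[m^k-(m-1)^k]Z_L(m)$ and $Z_L(1)\le L^3$. The bounds above give
\begin{equation}
\Big\langle\sum_im_i^k\Big\rangle\asymp L^{kD+\theta}\qquad\text{if }kD+\theta>3 .
\end{equation}
Taking $k=2$ and $k=4$ yields Eq.~\eqref{eq:S} and $U\asymp L^{-\theta}$.\\

\textbf{Pair correlations --} Let $r=|x|\ge12$, and let $J_a(r)$ be the mean number of arbors with $0,x\in X^a$. Since the cells are disjoint, Eqs.~\eqref{eq:tube} and~\eqref{eq:retain} imply
\begin{equation}
e^{-2\Lambda}J_1(r)\le C(x)\le J_3(r).
\end{equation}
Let $h(\epsilon,t)$ be the average of $|F^\epsilon\cap(F^\epsilon+te)|$ over shapes $F$ and unit vectors $e$. Integration over $z$ and $O$ gives $R^3h(a/R,r/R)$. Substituting $t=r/R$, we find
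\begin{equation}
J_a(r)=\rho\,r^\theta\int_0^4t^{-\theta-1}\,h(at/r,t)\,dt .
\label{eq:J}
\end{equation}
The range ends at $4$ because the integrand vanishes unless $t\le2+2at/r$, and $2a/r\le1/2$.

We use two properties of $h$. It is nondecreasing in $\epsilon$. Also, $\int_{t_1}^{t_2}4\pi t^2h(\epsilon,t)\,dt$ is the mean six-dimensional volume of the pairs of points in $F^\epsilon$ with separation in $[t_1,t_2]$.

For the upper bound, split the integral into intervals $[t_j/2,t_j]$ with $t_j=2^{2-j}$ and $j\ge0$. On each interval, replace $3t/r$ by $\epsilon=3t_j/r$. By Eq.~\eqref{eq:vol}, the pair volume is $\lesssim\epsilon^{6-2D}t_j^D$. Hence
\begin{equation}
J_3(r)\lesssim r^{2D+\theta-6}\sum_{j\ge0}t_j^{\,3-D-\theta},
\end{equation}
and the sum converges because $\theta<3-D$.

For the lower bound, keep only $t\in[t_*,4]$ with $t_*<1$, and replace $t/r$ by $\epsilon=t_*/r$. All pairs together have volume $\asymp\epsilon^{6-2D}$, and those with separation below $t_*$ have volume $\lesssim\epsilon^{6-2D}t_*^D$. For a small enough constant $t_*$, at least half of the pair volume thus has separation in $[t_*,4]$. This gives $J_1(r)\gtrsim r^{2D+\theta-6}$ and completes the proof of Theorem~\ref{th:exp}.\\

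\textbf{Upper bounds on gaps --} Since $n(s)$ is at most the pair correlation at distance $s$, we can sum Eq.~\eqref{eq:C}. For $D<2$ we have $\eta>2-D>0$, so the sum converges and $G(s)\lesssim s^{2D+\theta-5}$.

For a second bound, fix an interval $I$ of $s\ge12$ consecutive voxels on the axis. On average, $sG(s)$ gaps of size at least $s$ start in $I$. Each cell starts at most one of them. Such a cell has diameter at least $s$, which requires $R\ge s/4$. Thus $sG(s)\le H(s,s/4)\lesssim s^\theta$ for every $D$.

Now let the arbors be planar, with unit normal $w$. Each tube lies in a slab of thickness at most $6$. A gap of size at least $s$ along the axis direction $e_1$ then requires $|w\cdot e_1|\le6/s$, which has probability $6/s$.

For such an orientation, the tube can meet $I$ only if $z$ lies in a certain slab of thickness $12$. By (A), $z$ must also lie in a union of $\lesssim(R/s)^D$ balls of radius $5s$. These positions have volume $\lesssim s^2(R/s)^D$. Therefore
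\begin{equation}
sG(s)\lesssim\frac1s\int_{s/4}^\infty R^{\theta-4}s^2(R/s)^D\,dR\lesssim s^{\theta-2},
\end{equation}
which proves Theorem~\ref{th:gap}(ii).\\

\textbf{Lower bound on gaps --} Assume (B), take $s/\kappa\le R\le2s/\kappa$, and set $\epsilon=1/(2R)$. Suppose that the axis passes within distance $1/2$ of the images of both $F_1$ and $F_2+\xi$ in $X$. Next to each of the two passages, the axis has a voxel center in $X^1\subset T$. By (B), between these voxels it has a point at distance at least $\kappa R$ from $X$, and hence an interval of length $2(\kappa R-3)\ge s$ outside $T$. If the cell keeps both voxels, it has a gap of size at least $s$. By Eq.~\eqref{eq:retain}, this has probability at least $e^{-2\Lambda}$.

By translation invariance, $G(s)$ is the mean number of such gaps anywhere on the axis, counted over the arbors with $0\le z\cdot e_1<1$. Integrating over the two transverse components of $z$ gives
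\begin{equation}
G(s)\gtrsim\int_{s/\kappa}^{2s/\kappa}R^{\theta-4}R^2\,\av{\mathcal A}\,dR .
\label{eq:Glow}
\end{equation}
Here $\mathcal A$ is the area of $\pi_eF_1^\epsilon\cap\pi_e(F_2+\xi)^\epsilon$, and $\pi_e$ is the projection along the uniformly distributed direction $e=O^{-1}e_1$.

To bound $\av{\mathcal A}$, fix $F_1$ and $F_2$. Cover the unit ball by a bounded number of balls of radius $\kappa/8$ with centers in it. For each $i=1,2$, one of these balls, with center $u_i$, contains an $\epsilon$-separated set $Y_i\subset F_i$ of $M_i\gtrsim\epsilon^{-D}$ points.

Let $W_i(e)$ count the ordered pairs $x,y\in Y_i$, including $x=y$, with $|\pi_e(x-y)|\le2\epsilon$. For $x\ne y$, this occurs for a fraction at most $4\epsilon^2/|x-y|^2$ of directions. By Eq.~\eqref{eq:A}, each point has $\lesssim2^{jD}$ others within distance $2^j\epsilon$. Summing over dyadic distances, the average over $e$ obeys
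\begin{equation}
\overline{W_i}\lesssim M_i\Phi,\qquad
\Phi=\begin{cases}1,&D<2,\\ \ln(1/\epsilon),&D=2,\\ \epsilon^{2-D},&D>2.\end{cases}
\end{equation}

Let $P_i=\pi_eY_i^\epsilon$, a union of $M_i$ discs of radius $\epsilon$. Applying the Cauchy--Schwarz inequality to the sum of their indicator functions gives $\mathrm{area}(P_i)\ge\pi\epsilon^2M_i^2/W_i$. The directions with $|\pi_e(u_1-u_2)|\le\kappa/8$ form a fraction of the sphere that is bounded below in terms of $\kappa$. By Markov's inequality, at least half of these directions also satisfy
\begin{equation}
\mathrm{area}(P_i)\gtrsim\epsilon^{2-D}/\Phi\qquad(i=1,2).
\end{equation}

Fix such a direction, and let $s$ be large enough that $\epsilon\le\kappa/16$. The sets $P_1$ and $P_2+v$ can overlap only if $|v|\le\kappa/2$. On this disc, $\pi_e\xi$ has density at least $\kappa^2$. The integral of the overlap area over $v$ equals $\mathrm{area}(P_1)\,\mathrm{area}(P_2)$. Hence $\av{\mathcal A}\gtrsim\epsilon^{4-2D}/\Phi^2$, and Eq.~\eqref{eq:Glow} becomes
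\begin{equation}
G(s)\gtrsim s^{2D+\theta-5}/\Phi^2,\qquad\epsilon\asymp1/s .
\end{equation}
With the upper bounds, this proves Theorem~\ref{th:gap}(i).\\

\textbf{Constructing the octree --} Set $\lambda=8^{-1/D}\in(1/8,1/2)$ and $\delta=(1-2\lambda)/8$. Generation $0$ is the unit cube centered at the origin. A cube with center $v$ and side $\ell$ has eight daughters of side $\lambda\ell$, with centers
\begin{equation}
y=v+\ell(\sigma/4+\xi_\sigma),\qquad\sigma\in\{\pm1\}^3 .
\end{equation}
All the vectors $\xi_\sigma$ are independent and uniform in $[-\delta,\delta]^3$. Each daughter lies in one octant of its parent, at distance at least $\delta\ell$ from the parent's faces and three midplanes.

We join $v$ to $y$ by a branch with two straight legs, $v\to(v_1,y_2,y_3)\to y$, and assign the branch to the generation of the parent. The shape $F$ is the closure of the union of all branches. The skeleton keeps the branches of generation $0$ and of all cubes whose side exceeds one voxel after scaling by $R$.

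\textit{Condition (A) --} The $8^n$ centers in generation $n$ are at least $\lambda^n$ apart, which gives the lower bound in Eq.~\eqref{eq:A}. For the upper bound, let $k\ge0$ be the first generation with $\lambda^k\le t$. The ball $B(u,t)$ meets a bounded number of cubes in each generation $j\le k$.

Consider the arbor descending from one cube of generation $k$, and let $n\ge k$ be the first generation with $\lambda^n\le\epsilon$. This arbor is contained in $8^{n-k}$ cubes of side $\lambda^n$, together with branches of total length $\lesssim\sum_{j=k}^{n}8^{j-k}\lambda^j\lesssim8^{n-k}\lambda^n$. Here we used $8\lambda>1$. It is thus covered by $\lesssim8^{n-k}\lesssim(t/\epsilon)^D$ balls of radius $\epsilon$.

It remains to treat the branches of generations $j<k$. The first leg of a branch lies in a midplane of the parent. The second lies in the octant of the daughter and in one of the daughter's midplanes. A branch of generation $j$ therefore stays at distance at least $\delta\lambda^{j+1}$ from all cubes of generation $j+2$, which contain all branches of generations $j+2$ and later.

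Let $j$ be the earliest generation with a branch that meets $B(u,t)$. Either only generations $j$ and $j+1$ meet the ball, or $2t\ge\delta\lambda^{j+1}$, in which case $k-j$ is bounded. In both cases, a bounded number of branches of generations below $k$ meet the ball. Each needs $\lesssim t/\epsilon\le(t/\epsilon)^D$ balls, which proves (A).

The same construction and proof in a square, with four daughters and $\lambda=4^{-1/D}$, give planar arbors satisfying (A) for every $1<D<2$.

\textit{Condition (B) --} Let $F_1$ and $F_2+\xi$ be the arbors descending from the first-generation daughters $(+,+,+)$ and $(+,-,+)$, where $\xi$ is the random offset of the latter. Both satisfy Eq.~\eqref{eq:A} after increasing $K$. Take $\kappa=\delta/2$, so that the density condition holds.

A line segment between their $\kappa$-neighborhoods crosses the plane $x_2=0$ at a point with $x_1\ge\delta/2$. This point is at least $\delta$ from every daughter cube. It is at least $\delta/2$ from the first legs of generation $0$, which lie in the plane $x_1=0$. It is at least $1/4-\delta>\delta$ from the second legs. This proves (B).\\

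\textbf{Spanning cells --} A spanning cell has diameter at least $L$, and hence $R\ge L/4$ for large $L$. By Eq.~\eqref{eq:H}, the mean number of spanning cells is $\lesssim L^\theta$. This bound also holds for $\theta<0$.

For the octree, assign the faces $\pm x$, $\pm y$ and $\pm z$ to the six daughters $\pm(+,+,+)$, $\pm(-,+,+)$ and $\pm(+,-,+)$, respectively. With positive probability, each of the six daughter centers has modulus above $1/4+\delta/2$ in its assigned coordinate, and below $1/4-\delta/2$ in the other two. Every coordinate is monotone along a branch. The six branches then leave the cube $[-1/4,1/4]^3$ through six different faces, with a fixed margin.

The skeleton therefore spans $Q_L$ whenever $2L\le R\le(2+c)L$, the rotation is within $c$ of the identity, and $z$ is within $cL$ of the center of $Q_L$. The number of these arbors is Poisson with mean $\asymp L^3L^{\theta-3}=L^\theta$. Each skeleton lies in its own cell, so all of these cells span. This completes the proof of Theorem~\ref{th:span}.\\

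\textbf{Model-independent relations --} We have the identity $S(L)=L^{-3}\sum_{x,y\in Q_L}C(x-y)$. For $\eta<2$, the right side is $\asymp L^{2-\eta}$, which proves Proposition~\ref{pr:general}(i).

In every sample, $(\max_im_i)^2\le\sum_im_i^2\le L^3\max_im_i$. Averaging and using Jensen's inequality gives $\mu^2/L^3\le S\le\mu$, and hence $0\le\theta\le3-d_f$. If $\eta>0$, summing $n(s)\le C(se_1)$ gives $\zeta\ge1+\eta$. If $\eta\le0$, the same conclusion follows from $G\le1$. This proves (ii).

For (iii), let $E_r$ be the event that the label of the origin recurs at some $se_1$ with $s\ge r$. H\"older's inequality gives
\begin{equation}
r^{-\eta}\asymp\sum_{s\ge r}C(se_1)\le\av{q^p}^{1/p}\Pr(E_r)^{1-1/p},
\end{equation}
so that $\Pr(E_r)\gtrsim r^{-\eta p/(p-1)}$. Let $k$ be a large constant times $r^{\eta/(p-1)}$. By Markov's inequality, $\Pr(q>k)\le\Pr(E_r)/2$.

If $E_r$ occurs and $q\le k$, the label of the origin has a gap of size at least $r/k$ on the axis. Assign the origin to the starting voxel of the leftmost such gap, and apply the same rule to every voxel on the axis. Each starting voxel receives at most $k$ assignments. By translation invariance, the mean numbers of assignments sent and received by a voxel are equal. Thus $\Pr(E_r)/2\le k\,G(\lceil r/k\rceil)$, which gives
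\begin{equation}
G(\lceil r/k\rceil)\gtrsim r^{-\eta(p+1)/(p-1)} .
\end{equation}
Since $r/k\asymp r^{(p-1-\eta)/(p-1)}$, this proves (iii).

\end{document}
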